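\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ns}{\mathrm{ns}}
\def\ZZ{\mathbf Z}
\def\QQ{\mathbf Q}
\def\RR{\mathbf R}
\def\CC{\mathbf C}
\def\FF{\mathbf F}
\def\AA{\mathbf A}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\Gbar{\overline G}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\title{Manin constants and modular degrees of non-split Cartan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Manin constant of the optimal parametrization of an elliptic curve over $\QQ$ by a non-split Cartan curve of squarefree Cartan level, answering a question of Kohen and Pacetti.
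We also prove an exact analogue of the Ribet--Takahashi formula for the degree, and show that the optimal curve is that of $X_0(N)$ unless the isogeny class has a rational point of order $2$ or $3$.
The proofs rest on the lattices which periods cut out in the local components at the Cartan primes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result}

This paper compares two modular parametrizations of an elliptic curve.
Fix an isogeny class of elliptic curves over $\QQ$, with newform $f=\sum a_kq^k$ and conductor $N=n^2M$, where $n>1$ is squarefree and prime to $M$.
Let $X_\ns$ be the modular curve with non-split Cartan level structure at the primes dividing $n$ and $\Gamma_0(M)$-structure elsewhere.
It carries the Heegner points of the imaginary quadratic fields in which the primes dividing $n$ are inert and those dividing $M$ split.
By the isogeny theorem of Chen and Edixhoven (see \cite{Chen,dSE}), the Jacobian of $X_\ns$ has an optimal quotient $E_\ns$ in our class.
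Let $E_0$ and $E_{\min}$ be the optimal quotients of $J_0(N)$ and $J_1(N)$ in the class.
Let $\delta_0$ and $\delta_\ns$ be the degrees of the resulting maps $X_0(N)\to E_0$ and $X_\ns\to E_\ns$ over $\CC$.

A N\'eron differential of $E_\ns$ pulls back to $\sum_{k\geq1}b_kt^k\,dt/t$, where $t=q^{1/n}$ and $b_k\in\QQ(\zeta_n)$.
The \emph{Manin constant} of $X_\ns\to E_\ns$ is the largest positive rational number $c$ such that every $b_k/c$ is an algebraic integer.
Kohen and Pacetti \cite{KP} raise the problems of determining $c$ and $E_\ns$, and of deciding when $E_\ns\cong E_0$.
On the basis of examples they suggest that $c\in\ZZ[1/n]$.

For the degree, the model is the formula of Ribet and Takahashi \cite{RT}, refined by Pasten \cite{Pasten}.
Under suitable hypotheses, passing from $X_0(N)$ to a Shimura curve of discriminant $D$ divides the modular degree by $\prod_{p|D}\val_p(\Delta)$, up to an error supported on the residually reducible primes.
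Here each $p|D$ is a prime of multiplicative reduction, and $\val_p(\Delta)$ is the Tamagawa number over the unramified quadratic extension $\QQ_{p^2}$.

At a prime $p|n$ the reduction is additive and tame.
Let $e_p$ be the order of the semisimplified action of inertia on the Tate module, and let $c_p$ be the Tamagawa number over $\QQ_{p^2}$.
Tate's algorithm gives the following table, where $a$ is the trace of Frobenius of a quadratic twist with good reduction.
\[
\begin{array}{c|ccccc}
\text{type}&\mathrm{II},\mathrm{II}^*&\mathrm{III},\mathrm{III}^*&\mathrm{IV},\mathrm{IV}^*&\mathrm I_m^*\ (m>0)&\mathrm I_0^*\\ \hline
e_p&6&4&3&2&2\\
c_p&1&2&3&4&\gcd(2,a)^2
\end{array}
\]
Both numbers depend only on the isogeny class, and both are prime to $p$.
We prove the following theorem.

\begin{thm}\label{main}
With the notation above, the following hold.
\begin{enumerate}
\item The coefficients $b_k$ and their conjugates generate the fractional ideal
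\[\prod_{p|n}(1-\zeta_p)^{-\lfloor(p-1)/e_p\rfloor}\]
of $\ZZ[\zeta_n]$. Hence $c^{-1}$ is the product of the primes $p|n$ with $e_p\neq p+1$.
\item There are cyclic subgroups $Z_0,Z_\ns\subset E_{\min}(\QQ)$ such that $E_0\cong E_{\min}/Z_0$ and $E_\ns\cong E_{\min}/Z_\ns$.
For each $p|n$, the prime-to-$p$ parts of their orders divide $c_p$.
Their $\ell$-parts are equal for every prime $\ell\nmid\prod_{p|n}c_p$.
\item We have
\[\frac{\delta_0}{\#Z_0}=\frac{\delta_\ns}{\#Z_\ns}\prod_{p|n}c_p.\]
\end{enumerate}
In particular, if $E_{\min}(\QQ)$ has no point of order $2$ or $3$, then $E_\ns\cong E_0$ and $\delta_0=\delta_\ns\prod_{p|n}c_p$.
\end{thm}

Thus $c=1/n$, except that the primes with $(p,e_p)=(2,3)$, $(3,4)$ or $(5,6)$ are omitted from the denominator.
There is no hypothesis on the residual Galois representations.
The curves $E_\ns$ and $E_0$ can differ (Example \ref{ex}).
When the torsion allowed by (2) is present, we do not give a closed formula for $Z_\ns$, so in that case the problem of identifying $E_\ns$ is only reduced to a short list.

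\subsection{Methods and an overview of the paper}

In \S\ref{local}, we consider lattices in a representation of $\GL_2(\QQ_p)$ of conductor $p^2$, and compare the primitive vectors fixed by the split and the non-split Cartan subgroups.
For $\ell$-adic lattices with $\ell\neq p$ we use integral Kirillov models, which go back to Vign\'eras \cite{Vig}.
That Ihara's lemma singles out this lattice in cohomology is an idea of Emerton \cite{Em}.
For $\ell=p$ we compare sublattices of a type by mapping projective modules onto them, as in \cite[\S4]{EGS} and \cite[\S2.3]{Le}.
The resulting denominators are closely related to those of newforms at the cusps, studied in \cite{CNS}.

In \S\ref{periods}, we produce lattices from periods.
We pass to the limit over all congruence subgroups, where Ihara's lemma holds without localizing away from Eisenstein ideals.
We also need Stevens's conjecture \cite{Stevens} on the periods of $f$.
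The Manin constants of $X_0(N)$ and $X_1(N)$ are the subject of recent work of Chi, Liu and Nie \cite{CLN}, and we claim no novelty for statements about these two curves alone.
In particular, the device in Proposition \ref{stevens} of dividing the parametrization by its Manin constant to obtain integral $q$-expansions is theirs.
In \S\ref{cartan}, we change the level one prime at a time and deduce Theorem \ref{main}.

\subsection{Notation}

We write $u(x)=\bigl(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\bigr)$ and $d(y)=\bigl(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\bigr)$.
When a prime $p$ is fixed, $K_1$ is the kernel of $\GL_2(\ZZ_p)\to\GL_2(\FF_p)$ and $\Gbar=\mathrm{PGL}_2(\FF_p)$.
Let $B$, $T$ and $C\subset\Gbar$ be the upper triangular subgroup, the diagonal torus and a non-split torus.
Then $T$ and $C$ are cyclic of orders $p-1$ and $p+1$, and $\Gbar=BC$.

Let $U_0,U_\ns\subset\GL_2(\widehat\ZZ)$ be the level groups of $X_0(N)$ and $X_\ns$.
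For a curve $E$ in our class, $\omega_E$ is a N\'eron differential and $\cL_E\subset\CC$ is its period lattice.
We put $\cL_{\min}=\cL_{E_{\min}}$ and $\omega_f=f\,dq/q$.

\section{Lattices in representations of conductor $p^2$}\label{local}

This section is purely local. We fix $p|n$ and put $e=e_p$ and $r=\lfloor(p-1)/e\rfloor$.

\subsection{The two test vectors}

Let $\pi$ be the component at $p$ of the automorphic representation of $f$.
It has trivial central character and a model over $\QQ$ (see \S\ref{rational}).
Let $\langle\cdot,\cdot\rangle$ be a nonzero invariant symmetric form on $\pi$, and let $\tau=\pi^{K_1}$.
By local-global compatibility, one of the following holds.
\begin{itemize}
\item[(S)] $e\nmid p-1$. Then $e>2$, $e|p+1$, and $\pi$ is supercuspidal.
The representation $\tau$ of $\Gbar$ is cuspidal of dimension $p-1$.
Its restriction to $C$ is the sum of all characters other than the two of order $e$.
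\item[(P)] $e|p-1$. For a character $\nu$ of $\QQ_p^\times$, let $I(\nu)$ be the space of locally constant functions $\Phi$ on $\QQ_p^2\setminus\{0\}$ with $\Phi(yz)=\nu(y)^{-2}\Phi(z)$, with action $(h\Phi)(z)=\nu(\det h)\Phi(zh)$.
There is a $\nu$ whose restriction $\theta$ to $\ZZ_p^\times$ has order $e$ such that $\pi=I(\nu)$, except for type $\mathrm I_m^*$ with $m>0$, where $\nu^2=1$ and $\pi$ is the quotient of $I(\nu)$ by the constants.
\end{itemize}
In case (P), the numbers $\alpha=\nu(p)^{-1}$ and $\beta=p/\alpha$ are Frobenius eigenvalues, hence algebraic integers.
For type $\mathrm I_0^*$ we have $\alpha+\beta=\pm a$.
For $e>2$ we have $\alpha\in\ZZ[\zeta_e]$, since Frobenius commutes with an automorphism of order $e$ of the potential good reduction.

In both cases $\tau^T$ and $\tau^C$ are lines.
Let $w\mapsto\xi_w$ be the Kirillov model of $\pi$ for a character $\psi$ of $\QQ_p$ with kernel $\ZZ_p$.
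It contains all locally constant functions of compact support on $\QQ_p^\times$, and
\[\xi_{u(x)w}(y)=\psi(xy)\xi_w(y),\qquad\xi_{d(x)w}(y)=\xi_w(xy).\]
The line $\tau^T$ is spanned by the translate of the newvector by $d(p)$, whose Kirillov function is the indicator function of $p^{-1}\ZZ_p^\times$.

Fix a prime $\ell$ and an embedding $\overline\QQ\to\CC_\ell$, with valuation $\val$.
Let $F$ be a finite extension of the completion of $\QQ_\ell^{\mathrm{ur}}$ containing $\zeta_p$, $\zeta_e$ and, in case (P), $\alpha$.
Let $\cO$ be its ring of integers and $\lambda$ its maximal ideal.
The symbol $\sim$ denotes equality up to $\cO^\times$.
The \emph{content} of $w\in\tau$ is
\[\con(w)=\inf_y\val\bigl(|y|^{-1}\xi_w(y)\bigr).\]
A \emph{lattice} is a $\GL_2(\QQ_p)$-stable $\cO$-submodule $\Lambda$ spanning $\pi_F$ whose invariants under each open subgroup are finitely generated.
It is \emph{nondegenerate} if $\Lambda/\lambda\Lambda$ has no nonzero $\SL_2(\QQ_p)$-fixed vector.

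\begin{thm}\label{localthm}
Let $\Lambda$ be a lattice, assumed nondegenerate if $\ell\neq p$.
Let $v$ and $v'$ generate $\Lambda\cap\tau_F^T$ and $\Lambda\cap\tau_F^C$.
\begin{enumerate}
\item Up to units and a common scalar, the pair $(v,v')$ is independent of $\Lambda$.
\item $\con(v')=\con(v)-r\val(1-\zeta_p)$.
\item $(p+1)\langle v,v\rangle\sim c_p(p-1)\langle v',v'\rangle$.
\end{enumerate}
\end{thm}

The choice of $C$ does not matter, since any two choices are conjugate under $B$.
In case (P), where $p$ is odd, we take the torus attached to the form $z_2^2-\varepsilon z_1^2$ for a nonsquare unit $\varepsilon$.
We identify $\Phi\in I(\nu)$ with the function $\phi(x)=\Phi(1,x)$.
The Kirillov model is then given by
\begin{equation}\label{kir}
|y|^{-1}\xi_\phi(y)=\nu(y)^{-1}\widehat\phi(y),\qquad
\widehat\phi(y)=\lim_{k\to\infty}\int_{p^{-k}\ZZ_p}\phi(x)\psi(-xy)\,dx,
\end{equation}
where the sequence is eventually constant.
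The lines $\tau^T$ and $\tau^C$ are spanned by
\[\phi_0=\theta^{-1}\mathbf 1_{\ZZ_p^\times}\qquad\text{and}\qquad\phi_1(x)=\nu(x^2-\varepsilon)^{-1}.\]
Let $L(\theta)$ be the module of $K_1$-invariant elements of $I(\nu)$ which are $\cO$-valued on primitive vectors of $\ZZ_p^2$.
It is the principal series of $\Gbar$ induced from $\theta$.

\subsection{Two lemmas on lattices}

\begin{lem}\label{norm}
Let $L$ be a finite free $\cO$-module with a perfect symmetric form.
Let $t$ be an isometry having $1$ as a simple eigenvalue, and let $w$ generate $L^t$.
If $\mathfrak f$ is the Fitting ideal of the torsion submodule of $L/(1-t)L$, then $\langle w,w\rangle\mathfrak f$ is generated by $\det(1-t\mid L/\cO w)$.
\end{lem}
\begin{proof}
The map $\langle\cdot,w\rangle:L\to\cO$ is surjective and kills $(1-t)L$.
It therefore identifies $L/(1-t)L$ modulo torsion with $\cO$.
Hence $L/((1-t)L+\cO w)$ has Fitting ideal $\langle w,w\rangle\mathfrak f$.
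This module is the cokernel of $1-t$ on $L/\cO w$.
\end{proof}

The next lemma is known (compare \cite{Vig,Em}). We include the short proof.

\begin{lem}\label{whittaker}
Suppose that $\ell\neq p$.
A nondegenerate lattice $\Lambda$ is homothetic to the module of all $w$ such that $\xi_w$ is $\cO$-valued.
\end{lem}
\begin{proof}
The values of the functions in $\Lambda$ form an $\cO$-submodule $\mathfrak a$ of $F$, namely the set of their values at $1$.
The average of $\psi(-x)u(x)$ over $x\in p^{-k}\ZZ_p$ preserves $\Lambda$, because $p\in\cO^\times$.
It acts as multiplication by the indicator function of $1+p^k\ZZ_p$.
Applying these operators and the $d(y)$, we see that $\Lambda$ contains every compactly supported locally constant $\mathfrak a$-valued function.
Thus $\mathfrak a$ is finitely generated, and we may assume that $\mathfrak a=\cO$.

Suppose that $w\in\Lambda$ and that $\xi_w$ has values in $\lambda$.
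Then $u(x)w-w$ has compact support, so it lies in $\lambda\Lambda$.
A smooth vector fixed by all the $u(x)$ is fixed by $\SL_2(\QQ_p)$.
Nondegeneracy gives $w\in\lambda\Lambda$, and the lemma follows.
\end{proof}

\subsection{The case $\ell\neq p$}

\begin{proof}[Proof of Theorem \ref{localthm} for $\ell\neq p$]
Parts (1) and (2) follow from Lemma \ref{whittaker}, since $|y|$ and $1-\zeta_p$ are units.
For (3) we take $\Lambda$ to be the module of $\cO$-valued Kirillov functions.

Suppose first that (S) holds.
The translates of $v$ by $u(\ZZ_p)$ span $\tau_F$.
So $L=\Lambda^{K_1}$ is the module of $\cO$-valued functions on $p^{-1}\ZZ_p^\times/(1+p\ZZ_p)$.
Its reduction $\overline L$ is absolutely irreducible, already under $B$.
We may therefore scale the form to be perfect on $L$.
As $L$ is free of rank one over $\cO[T]$, Lemma \ref{norm} gives $\langle v,v\rangle\sim p-1$.

We show that $\overline L^C$ is a line by the Gelfand--Kazhdan method.
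Identify $\FF_p^2$ with $\FF_{p^2}$ and let $j$ be the conjugation $x\mapsto\bar x$.
Every matrix has the form $h=x+yj$ with $x,y\in\FF_{p^2}$, and its adjugate is $\bar x-yj$.
So $jh^{-1}j=x-\bar yj$ in $\Gbar$.
By Hilbert's Theorem 90, this is conjugate to $h$ under $C$.
For $w,w'\in\overline L^C$ and all $h\in\Gbar$, it follows that
\[\langle hw,w'\rangle=\langle jh^{-1}jw,w'\rangle=\langle hjw',jw\rangle.\]
By absolute irreducibility, $w\otimes w'=jw'\otimes jw$.
Fixing $w'\neq0$, we find that every $w$ is a multiple of $jw'$.

If $t$ generates $C$, the module $L/(1-t)L$ is thus cyclic of rank one, hence torsion free.
Lemma \ref{norm} and the description of $\tau|_C$ give
\[\langle v',v'\rangle\sim\frac{p+1}{(1-\zeta_e)(1-\zeta_e^{-1})}=\frac{p+1}{c_p}.\]

Now suppose that (P) holds, so that $\nu$ takes values in $\cO^\times$.
For $\phi\in I(\nu)$ and $x\in\QQ_p$, the function $\phi(\cdot+x)-\phi$ has compact support and Fourier transform $(\psi(xy)-1)\widehat\phi(y)$.
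The Fourier transform is an automorphism of $C_c^\infty(\QQ_p,\cO)$, and $\psi(xy)-1$ is a unit whenever it is nonzero.
By (\ref{kir}), the values of $\xi_\phi$ generate the same ideal as the differences $\phi(x)-\phi(x')$.

For $\phi_0$ this is the unit ideal. Let $\mathfrak b=(b)$ be the ideal for $\phi_1$.
We claim that
\[\mathfrak b=\bigl(\nu(\mathrm Nz)-1:z\in\QQ_{p^2}^\times\bigr)=(1-\zeta_e,\,1-\alpha^2).\]
The second equality and the inclusion $\subset$ in the first are clear.
Conversely, $\phi_1(x)=\nu(x)^{-2}$ for large $x$, and $\phi_1$ is constant modulo $\mathfrak b$.
So $\nu^2\equiv1$ and $\phi_1\equiv1$ modulo $\mathfrak b$.
Every norm has the form $y^2$ or $y^2(x^2-\varepsilon)$, which proves the claim.

If $e=3$ or $4$ and $\ell|e$, then $\alpha\in\ZZ[\zeta_e]$ is prime to $\ell$, so $\alpha^2\equiv1$ modulo $1-\zeta_e$.
If $e=6$, then $1-\zeta_e$ is a unit.
If $e=2$, then $\mathfrak b=(2)$ for type $\mathrm I_m^*$ with $m>0$, and $\mathfrak b=(2,a)$ for type $\mathrm I_0^*$, because $\alpha^2-1=\pm a\alpha-p-1$.
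In every case $b^2\sim c_p$.
We may take $v=\phi_0$ and $v'=\phi_1/b$.

The module $L(\theta)$ is dual to $L(\theta^{-1})$ by summation over $\mathbf P^1(\FF_p)$.
If $e=2$, these modules are equal.
If $e>2$, the standard intertwiners between them are isomorphisms, since their composite is $p$ up to a unit.
So $L(\theta)$ has a perfect invariant form.
On the irreducible constituent containing $\phi_0$ and $\phi_1$, it is proportional to $\langle\cdot,\cdot\rangle$, and we may compute with it.
We have $L(\theta)|_C\cong\cO[C]$ and $L(\theta)|_T\cong\cO[T]\oplus\theta\oplus\theta^{-1}$.
Lemma \ref{norm} gives $\langle\phi_1,\phi_1\rangle\sim p+1$ and $\langle\phi_0,\phi_0\rangle\sim p-1$, and (3) follows.
\end{proof}

\subsection{The case $\ell=p$}

The following is a $p$-integral form of the relation underlying \cite{dSE}.

\begin{lem}\label{proj}
Let $R$ be $\ZZ_p$ or $\cO$.
Let $L$ be an $R[\Gbar]$-lattice in a representation not containing the Steinberg representation $\mathrm{St}$.
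Then $L^T$ and $L^C$ generate the same $R[\Gbar]$-submodule.
\end{lem}
\begin{proof}
The modules $R[\Gbar/T]$ and $R[\Gbar/C]\oplus\mathrm{St}^{\oplus2}$ are projective.
Both characters equal $p(p+1)$ at the identity, $2$ at the conjugates of the other elements of $T$, and $0$ elsewhere.
So the modules are isomorphic.
Since $\mathrm{St}$ has no nonzero map to $L$, the maps to $L$ from $R[\Gbar/T]$ and from $R[\Gbar/C]$ have the same total image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localthm} for $\ell=p$]
As $\pi$ has no Iwahori-fixed vector, Lemma \ref{proj} gives
\begin{equation}\label{same}
\cO[\Gbar]v=\cO[\Gbar]v'.
\end{equation}
This determines $v'$ from $v$ up to a unit, which proves (1).
It also shows that $\langle v',v'\rangle=\langle v,w\rangle$ for some $w\in\Lambda^{K_1}$.
Averaging $w$ over $T$ gives $\langle v',v'\rangle\in\cO\langle v,v\rangle$.
By symmetry $\langle v,v\rangle\sim\langle v',v'\rangle$, which is (3).
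To prove (2), we may use any pair satisfying (\ref{same}).

In case (P), Lemma \ref{proj} applied to $L(\theta)$ lets us take $(v,v')=(\phi_0,\phi_1)$.
If $e>2$, we may replace $\nu$ by $\nu^{-1}|\cdot|$.
So we may assume that $\theta$ is the $r$-th power of the Teichm\"uller character.
For $\phi=\phi_0,\phi_1$ consider $A_\phi(y)=\alpha p\,\nu(y)^{-1}\widehat\phi(y)$, which vanishes unless $y\in p^{-1}\ZZ_p$.

The function $A_{\phi_0}$ is supported on $p^{-1}\ZZ_p^\times$, where it is a unit times the Gauss sum of $\theta^{-1}$.
By Stickelberger's theorem its valuation there is $r\val(1-\zeta_p)$.
For $y\in p^{-1}\ZZ_p^\times$, the value $A_{\phi_1}(y)$ is a unit times
\[\sum_{x\in\FF_p}\theta(x^2-\varepsilon)^{-1}\psi(-xy)\equiv\sum_{x\in\FF_p}(x^2-\varepsilon)^{p-1-r}=-\binom{p-1-r}{(p-1)/2}(-\varepsilon)^{\frac{p-1}2-r}\pmod\lambda,\]
and so it is a unit.
For $y\in p^i\ZZ_p^\times$ with $i\geq0$, only $\ZZ_p$ and the shells $p^{-k}\ZZ_p^\times$ with $1\leq k\leq i+1$ contribute to $\widehat\phi_1(y)$.
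Their contributions to $A_{\phi_1}(y)$ are integral multiples of $\alpha^{i+1}$ and of $\alpha^{i+1-2k}p^k=\alpha^{i+1-k}\beta^k$.
Thus $A_{\phi_1}$ is integral and takes a unit value, which gives (2).

In case (S) with $p=2$, the representation $\tau$ is a line and $r=0$, so there is nothing to prove.
Let $p$ be odd.
By Lemma \ref{proj}, we may take $v,v'\in\tau_{\QQ_p}$ generating the same $\ZZ_p[\Gbar]$-module $L$.
Letting $\zeta_p$ act as $u=u(1)$ makes $\tau_{\QQ_p}$ a line over $\QQ_p(\zeta_p)$ with basis $v$, on which $T$ acts by Galois conjugation.
The Kirillov model shows that $\con(zv)=\con(v)+\val(z)$.
Write $L=(1-\zeta_p)^{-s}\ZZ_p[\zeta_p]v$ and $v'=zv$.
Since $\Gbar=BC$, the conjugates of $z$ generate $(1-\zeta_p)^{-s}\ZZ_p[\zeta_p]$.
It remains to show that $s=r$.

The irreducible mod $p$ representations of $\Gbar$ are the $\sigma_i=\mathrm{Sym}^{2i}\otimes\det^{-i}$ with $0\leq i\leq(p-1)/2$ and their quadratic twists.
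Index the characters of $C$ by $\ZZ/(p+1)$, so that $\sigma_i$ has weights $[-i,i]$ and its twist has weights $(p+1)/2+[-i,i]$.
The representation $\tau$ has each weight once, except for $\pm(p+1)/e=\pm(r+1)$.
So $L/pL$ has exactly one untwisted constituent $\sigma_i$, and $i\leq r$.
The weights of a twisted constituent form an interval around $(p+1)/2$ which avoids $\pm(r+1)$, and hence avoids $r$.
Therefore $i=r$.

An irreducible quotient of $L/pL$ is generated by the image of $v'$.
It has the weight $0$, so it is $\sigma_r$.
The image of $v$ spans $\sigma_r^T$, which is the line of the monomial $X^rY^r$.
Under $u$ this monomial generates $(u-1)^r\sigma_r$, whereas $v$ generates $(u-1)^sL$.
Hence $s=r$.
\end{proof}

\section{Lattices of periods}\label{periods}

We now construct the lattices to which Theorem \ref{localthm} will be applied.

\subsection{The rational representation}\label{rational}

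Let $X(m)$ be the modular curve over $\QQ$ of full level $m$.
It is geometrically connected over $\QQ(\zeta_m)$, and the cusp $\infty$ is a $\QQ(\zeta_m)$-point.
We use the action of $\GL_2(\AA_f)$ on this tower \cite[Chapter 6]{Shimura}.
The subgroup $\GL_2(\QQ)^+$ acts through the upper half plane.
An element $h\in\GL_2(\widehat\ZZ)$ acts on the constants by the automorphism $\sigma_{\det h}$ of $\QQ^{\mathrm{ab}}$ given by class field theory.
For $x\in\widehat\ZZ^\times$, the element $d(x)$ acts on $q$-expansions by applying $\sigma_x$ to the coefficients.

Let $\Pi$ be the $\QQ$-span of the $\GL_2(\AA_f)$-translates of $\omega_f$.
Then $\Pi_\CC=\bigotimes'_p\pi_p$ is the finite part of the automorphic representation of $f$.
For $g\in\Pi$, write $g=\sum_{y\in\QQ_{>0}}W_g(y)\,d(q^y)$.
The map $g\mapsto W_g(1)$ is a Whittaker functional.
So if $g=\otimes w_p$, then with suitably scaled Kirillov models
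\begin{equation}\label{factor}
\sigma_xW_g(y)=\prod_p\xi_{w_p}(x_py)\qquad(x\in\widehat\ZZ^\times,\ y\in\QQ_{>0}).
\end{equation}

If a congruence subgroup $\Gamma$ fixes $g$, let $\Per(\Gamma,g)\subset\CC$ be the image of the homomorphism $\gamma\mapsto\int_z^{\gamma z}g$.
This homomorphism kills $-1$ and the parabolic elements.
By Wohlfahrt's theorem \cite{Woh}, any congruence subgroup of $\Gamma(m)$, together with the conjugates of $u(m)$, generates $\Gamma(m)$ up to sign.
So if $\Gamma(m)$ fixes $g$, then $\Per(\Gamma,g)=\Per(\Gamma(m),g)$ for all congruence subgroups $\Gamma\subset\Gamma(m)$.
We denote this group by $\Per(g)$.

Call a lattice $\cL\subset\CC$ \emph{rational} if it is a rational multiple of some $\cL_E$, and put
\[\Pi(\cL)=\{g\in\Pi:\Per(g)\subset\cL\}.\]

\begin{lem}\label{stable}
The group $\Pi(\cL_E)$ consists of the elements of $\Pi$ of the form $\varphi^*\omega_E$, for a $\QQ$-morphism $\varphi:X(m)\to E$ and some $m$.
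For every rational $\cL$, the group $\Pi(\cL)$ spans $\Pi$, is $\GL_2(\AA_f)$-stable, and has finitely generated invariants under every open subgroup.
\end{lem}
\begin{proof}
A pullback $\varphi^*\omega_E$ has periods in $\cL_E$.
Conversely, any $g\in\Pi$ has a multiple $kg=\varphi^*\omega_E$, and we may assume that $\varphi(\infty)=0$.
If $\Per(g)\subset\cL_E$, there is a unique complex morphism $\varphi'$ with $k\varphi'=\varphi$ and $\varphi'(\infty)=0$.
By uniqueness it is defined over $\QQ(\zeta_m)$, so it gives a $\QQ$-morphism $X(m)\to E$.
This proves the first assertion, and with it spanning and stability.
The elements of $\Pi(\cL)$ of level $m$ embed in $\Hom(\Gamma(m),\cL)$, which is finitely generated.
\end{proof}

\subsection{Ihara's lemma at infinite level}

Let $H=\varinjlim_\Gamma\Hom(\Gamma,\FF_\ell)$, where $\Gamma$ runs over all congruence subgroups.
It is a smooth representation of $\SL_2(\AA_f)$.
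The next proposition combines the amalgam argument of Ihara and Ribet \cite{Ribet} with two known results. For a related strengthening of Ihara's lemma, see \cite[\S4]{CDT}.
\begin{itemize}
\item Every subgroup of finite index in $\SL_2(\ZZ[1/p])$ is a congruence subgroup \cite{Serre}.
\item A topological central extension of $\SL_2(\AA_f)$ by $\RR/\ZZ$ which splits over $\SL_2(\QQ)$ is trivial (Moore; see \cite[Main Theorem]{PR}, with $S=\{\infty\}$).
\end{itemize}

\begin{prop}\label{ihara}
If $p\neq\ell$, then $H^{\SL_2(\QQ_p)}=0$.
\end{prop}
\begin{proof}
For $m$ prime to $p$, let $\widetilde\Gamma(m)\subset\SL_2(\ZZ[1/p])$ be the principal congruence subgroup, and let $H_m=\varinjlim_k\Hom(\Gamma(mp^k),\FF_\ell)$.
Then $H_m$ is a smooth representation of $\SL_2(\QQ_p)$, and $H=\varinjlim_mH_m$.
The group $\SL_2(\QQ_p)$ is generated by any open subgroup and finitely many further elements.
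So an invariant class $\eta\in H$ comes from an invariant class in some $H_m$.

Let $J=\SL_2(\ZZ_p)$ and $J'=d(p)Jd(p)^{-1}$.
The group $\SL_2(\FF_p)$ has trivial Schur multiplier and its abelianization is a $p$-group.
Hence $H^i(J,\FF_\ell)=0$ for $i=1,2$.
By inflation-restriction, the class extends uniquely to homomorphisms on $\widetilde\Gamma(m)\cap J$ and on $\widetilde\Gamma(m)\cap J'$.
Their difference comes from a continuous homomorphism $\chi_\eta:J\cap J'\to\FF_\ell$, which is independent of $m$ and linear in $\eta$.
If $\chi_\eta=0$, the two homomorphisms glue to one on the amalgam $\widetilde\Gamma(m)$.
Its kernel is a congruence subgroup, so $\eta=0$.
Thus $H^{\SL_2(\QQ_p)}$ is finite.

This space is stable under $\SL_2(\QQ)$, which has no proper subgroup of finite index.
So every $\eta$ in it is fixed by $\SL_2(\QQ)$.
Suppose that $\eta\neq0$.
The groups $\Gamma\cap\ker\eta$ then define a group topology on $\SL_2(\QQ)$.
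Its completion is a central extension of $\SL_2(\AA_f)$ by $\FF_\ell$ which splits over $\SL_2(\QQ)$.
By the second result above, the completion has a continuous character which is nontrivial on $\FF_\ell$.
This is impossible, since the dense subgroup $\SL_2(\QQ)$ is perfect.
\end{proof}

\begin{corr}\label{nondeg}
If $\cL$ is rational and $p\neq\ell$, then $\Pi(\cL)/\ell\Pi(\cL)$ has no nonzero $\SL_2(\QQ_p)$-fixed vector.
\end{corr}
\begin{proof}
Periods embed this module equivariantly in $H\otimes\cL/\ell\cL$.
\end{proof}

\subsection{The periods of the newform}

We now prove the conjecture of Stevens mentioned in the introduction; compare \cite{CLN}. We use three theorems.
\begin{itemize}
\item The formal group of a global minimal model of $E$ is strictly isomorphic over $\ZZ$ to the one with logarithm $\sum a_kq^k/k$ \cite[Theorem 9]{Honda}.
\item A modular form for a subgroup of finite index in $\SL_2(\ZZ)$ whose $q$-expansion has integer coefficients is a form for a congruence subgroup \cite{CDT}.
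\item The Manin constant of $X_1(N)\to E_{\min}$ is an integer \cite[Theorem 1.6]{Stevens}.
\end{itemize}

\begin{prop}\label{stevens}
We have $\Per(\omega_f)=\cL_{\min}$, and $\cL_{\min}\subset\cL_E$ for every $E$ in the class.
\end{prop}
\begin{proof}
Consider the map $\varphi(z)=\sum a_kq^k/k$ from the upper half plane to $\CC/\cL_E=E(\CC)$.
Let $x$ be the first coordinate on a minimal model.
By Honda's theorem, $x\circ\varphi\in\ZZ((q))$.
A multiple of $\varphi$ is a $\QQ$-morphism $X_0(N)\to E$.
So $x\circ\varphi$ is a modular function for a subgroup of finite index, and its non-cuspidal poles have algebraic $j$-invariants.
Multiplying it by a polynomial in $j$ over $\ZZ$ and by a power of the discriminant form gives a modular form with integer coefficients.

Hence $x\circ\varphi$ is invariant under a congruence subgroup $\Gamma\subset\Gamma_0(N)$.
For $\gamma\in\Gamma$ we get $\varphi\circ\gamma=\pm\varphi$, and the sign is $+$ because $\varphi\circ\gamma-\varphi$ is constant.
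Thus $\Per(\omega_f)\subset\cL_E$.

Finally, $\Gamma_1(N)$ is generated by $\Gamma(N)$ and $u(1)$, so $\Per(\omega_f)=\Per(\Gamma_1(N),\omega_f)$.
The lattice $\cL_{\min}$ is an integer multiple of this lattice and contains it, so the two are equal.
\end{proof}

\begin{corr}\label{neron}
Let $\cL\supset\cL_{\min}$ be a rational lattice with $\cL/\cL_{\min}$ cyclic.
Let $E$ be the quotient of $E_{\min}$ by $\cL/\cL_{\min}$. Then $\cL_E=\cL$.
\end{corr}
\begin{proof}
By the N\'eron mapping property, $\cL_E=k\cL$ for an integer $k$.
Since $\cL_{\min}\subset k\cL$ and $\cL/\cL_{\min}$ is cyclic, $k=\pm1$.
\end{proof}

\section{The Cartan parametrization}\label{cartan}

In this section, we construct a normalized form on $X_\ns$ and show that it is the pullback of a N\'eron differential.

\subsection{The normalized form}

\begin{prop}\label{form}
There is a $g_\ns\in\Pi^{U_\ns}$ with the following properties.
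\begin{enumerate}
\item For rational $\cL$, we have $g_\ns\in\Pi(\cL)$ if and only if $\cL_{\min}\subset\cL$.
\item Write $g_\ns=\sum b'_kt^k\,dt/t$. The $b'_k$ and their conjugates generate the ideal in Theorem \ref{main}(1).
\item $\int_{X_0(N)}|\omega_f|^2=\bigl(\prod_{p|n}c_p\bigr)\int_{X_\ns}|g_\ns|^2$.
\end{enumerate}
\end{prop}
\begin{proof}
We pass from $U_0$ to $U_\ns$ one prime at a time.
Let $U$ be an intermediate level, and suppose that $g$ spans $\Pi^U$ and satisfies (1).
For $U=U_0$ we take $g=\omega_f$, using Proposition \ref{stevens}.
Let $p|n$ be a prime at which the level has not been changed, and let $U'$ be the level obtained by changing it.

The space $\Pi^{U^p}$ is a model of $\pi_p$ over $\QQ$.
By Lemma \ref{stable} and Corollary \ref{nondeg}, Theorem \ref{localthm} applies to $(\Pi(\cL)\cap\Pi^{U^p})\otimes\cO$ for every $\ell$ and every rational $\cL$.
By (1), the vector $v=d(p)g$ generates $\Pi(\cL_{\min})\cap\tau^T$.
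Let $g'$ generate $\Pi(\cL_{\min})\cap\tau^C=\Pi(\cL_{\min})^{U'}$.
By Theorem \ref{localthm}(1) for all $\ell$, we have $g'\in\Pi(\cL)$ if and only if $v\in\Pi(\cL)$.
So $g'$ satisfies (1). Continuing in this way, we obtain $g_\ns$.

Write $g_\ns=\otimes w_p$, where $w_p$ is the normalized newvector for $p\nmid n$.
We have $b'_k=kW_{g_\ns}(k/n)$, so (\ref{factor}) gives
\[\sigma_xb'_k=\prod_p|k|_p^{-1}\xi_{w_p}(x_pk/n).\]
The factors vary independently with $k$ and $x$.
For $p\nmid n$, their values are the $a_{p^i}$, which generate the unit ideal.
For $p|n$, the corresponding factor for the vector $v$ takes the values $0$ and $1$.
Now (2) follows from Theorem \ref{localthm}(2), applied to every embedding $\overline\QQ\to\CC_\ell$.

Normalize the Petersson product by dividing by the index of the level.
It is then $\GL_2(\AA_f)$-invariant, so on $\Pi$ it is a multiple of a rational form.
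At $p$, the levels $U$ and $U'$ have indices $p(p+1)$ and $p(p-1)$.
The ratio of the integrals of $|g|^2$ and $|g'|^2$ is therefore the positive rational number
\[\frac{(p+1)\langle v,v\rangle}{(p-1)\langle g',g'\rangle}.\]
By Theorem \ref{localthm}(3) for all $\ell$, it equals $c_p$. This gives (3).
\end{proof}

\subsection{The optimal curve}

Let $(U,g)=(U_\ns,g_\ns)$.
Everything in this subsection also applies to $(U_0,\omega_f)$, on replacing $(n,M)$ by $(1,N)$.
Put $E=E_{\min}$, $\Gamma=U\cap\SL_2(\ZZ)$ and $U^1=U\cap\SL_2(\widehat\ZZ)$.
The optimal curve of level $U$ is $\CC/\Per(\Gamma,g)$.
The lattice $\Per(\Gamma,g)$ is rational and contains $\Per(g)$, so it contains $\cL_{\min}$ by Proposition \ref{form}(1).
Let
\[Z=\Per(\Gamma,g)/\cL_{\min}\subset E(\CC).\]

By Lemma \ref{stable}, we can write $g=\varphi^*\omega_E$ with $\varphi(\infty)=0$.
For $h\in\GL_2(\widehat\ZZ)$, let $\kappa(h)=(h\varphi)(\infty)\in E(\QQ^{\mathrm{ab}})$.
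It is a torsion point by the Manin--Drinfeld theorem.
For $h'\in U$, the difference $h'\varphi-\varphi$ is the constant $\kappa(h')$.
Hence
\begin{equation}\label{cocycle}
\kappa(d(x)h)=\sigma_x\kappa(h),\qquad\kappa(hh')=\kappa(h)+\sigma_{\det h}\kappa(h')
\end{equation}
for $x\in\widehat\ZZ^\times$, $h\in\GL_2(\widehat\ZZ)$ and $h'\in U$.
On $U^1$ the map $\kappa$ is a homomorphism.
On the dense subgroup $\Gamma$ it is, up to sign, the period map modulo $\cL_{\min}$.
So $\kappa(U^1)=Z$.

\begin{lem}\label{const}
The group $Z$ is contained in $E(\QQ)$.
\end{lem}
\begin{proof}
The map $\kappa$ kills $\Gamma(nM)$ and $u(n)$.
So $\kappa|_{U^1}$ factors through
\begin{equation}\label{quot}
(\ZZ/M)^\times\times\prod_{p|n}\ker(\mathrm N:\FF_{p^2}^\times\to\FF_p^\times),
\end{equation}
on which $U$ acts trivially by conjugation.
For $h\in U$ and $\gamma\in U^1$, it follows from (\ref{cocycle}) that $\sigma_{\det h}\kappa(\gamma)=\kappa(h\gamma h^{-1})=\kappa(\gamma)$.
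We conclude because $\det U=\widehat\ZZ^\times$.
\end{proof}

To see that $Z$ is cyclic, we need a computation at $2$.

\begin{lem}\label{two}
Let $E'/\QQ_2$ be an elliptic curve with $E'[2]\subset E'(\QQ_2)$.
Suppose that each of the three $2$-isogenies from $E'$ pulls back a N\'eron differential to a N\'eron differential.
Then the minimal discriminant has valuation $6$, and $E'(\QQ_2^{\mathrm{ur}})$ has no point of order $4$.
\end{lem}
\begin{proof}
The three isogenies induce isomorphisms of formal groups.
So the points of order $2$ have integral $x$-coordinates on a minimal model.
Since the residue field is $\FF_2$, we can therefore write $E'$ as $y^2=x(x+A)(x+A')$, with N\'eron differential $dx/2y$ and
\[0\leq\val_2(A)=\val_2(A')<\val_2(A-A').\]
The quotient by $(0,0)$ is $y^2=x(x^2-2(A+A')x+(A-A')^2)$, and its differential $dx/2y$ pulls back to $\pm dx/2y$.
If $4|A-A'$, then the substitution $(x,y)=(4X,8Y)$ gives an integral model of the quotient with differential $dx/y$.
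A N\'eron differential is an integral multiple of this one, contrary to the hypothesis.

So $A$ and $A'$ are units and $\val_2(A-A')=1$.
The discriminant $16A^2A'^2(A-A')^2$ has valuation $6$.
A point $(x_1,0)$ is divisible by $2$ only if its differences $x_1-x_2$ and $x_1-x_3$ with the other two roots are squares.
But neither $\pm(A-A')$ nor $A/A'\equiv3\pmod4$ is a square in $\QQ_2^{\mathrm{ur}}$.
\end{proof}

\begin{prop}\label{cyclic}
The group $Z$ is cyclic.
\end{prop}
\begin{proof}
Suppose not. By Lemma \ref{const} and the Weil pairing, $E[2]\subset Z\subset E(\QQ)$.
Corollary \ref{neron} shows that Lemma \ref{two} applies to $E$.
In particular $n$ is odd, since conductor exponent $2$ at the prime $2$ forces type $\mathrm{IV}$ or $\mathrm{IV}^*$, with discriminant of valuation $4$ or $8$.

Replace $\kappa$ by its $2$-primary part.
Let $h\in\GL_2(\widehat\ZZ)$ have trivial component at $2$, and let $x\in\ZZ_2^\times$.
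Then $d(x)$ lies in $U$ and commutes with $h$, and $\kappa(d(x))=\sigma_x\kappa(1)=0$.
So $\sigma_x\kappa(h)=\kappa(h)$ by (\ref{cocycle}).
Thus $\kappa(h)$ is unramified at $2$, and Lemma \ref{two} gives $\kappa(h)\in E[2]\subset E(\QQ)$.

It follows that, for each odd prime $p$, the restriction of $\kappa$ to $U_p$ is a homomorphism to $E[2]$.
If $p|n$, it kills $U_p\cap\SL_2(\ZZ_p)$, since $K_1$ is pro-$p$ and the elements of norm one in $\FF_{p^2}^\times$ are squares.
If $p\nmid n$, then by (\ref{cocycle}) it kills every $h'\in U_p$ for which $hh'=d(x)h$ with $h\in\GL_2(\ZZ_p)$.
So it kills all diagonal matrices.

Therefore $\kappa$ is trivial on the factors of (\ref{quot}) at odd primes.
It also kills $-1$.
The $2$-part of $Z$ is thus a quotient of the procyclic group $\ZZ_2^\times/\{\pm1\}$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
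Let $Z_0$ and $Z_\ns$ be the groups $Z$ for $(U_0,\omega_f)$ and $(U_\ns,g_\ns)$.
They are cyclic subgroups of $E_{\min}(\QQ)$, with quotients $E_0$ and $E_\ns$.
By Corollary \ref{neron}, in both cases $\Per(\Gamma,g)$ is the N\'eron lattice of the optimal curve.
So the N\'eron differentials pull back to $\pm\omega_f$ and $\pm g_\ns$.

The first assertion of (1) is now Proposition \ref{form}(2).
The exponent $\lfloor(p-1)/e_p\rfloor$ is less than $p-1$, and it vanishes exactly when $e_p=p+1$.
This gives the value of $c$.

The degree of either parametrization is the integral of $|g|^2$ divided by the covolume of $\Per(\Gamma,g)$.
That covolume is the covolume of $\cL_{\min}$ divided by $\#Z$.
So (3) follows from Proposition \ref{form}(3).

It remains to prove the last two assertions of (2).
Since the reduction at $p|n$ is additive, the prime-to-$p$ torsion of $E_{\min}(\QQ)$ embeds in the group of rational components at $p$.
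Its order therefore divides $c_p$.
If $\ell\nmid\prod_{p|n}c_p$, it follows that the $\ell$-parts of $Z_0$ and $Z_\ns$ both vanish, unless $n=\ell$.

Suppose then that $n=\ell=p$.
For $w=\varphi^*\omega_{E_{\min}}\in\Pi(\cL_{\min})^{K_1U^p}$ and $\gamma\in U^p$ of determinant one, let $s_w(\gamma)$ be the $p$-primary part of the torsion point $\gamma\varphi-\varphi$.
This is additive in $w$, and $s_{hw}=\sigma_{\det h}\circ s_w$ for $h\in\GL_2(\ZZ_p)$.
Put $v=d(p)\omega_f$.
The Cartan subgroups of $\SL_2(\FF_p)$ have order prime to $p$.
Hence the images of $s_v$ and $s_{g_\ns}$ are the $p$-parts of $Z_0$ and $Z_\ns$, and in particular they consist of rational points.
By Lemma \ref{proj} we have $\ZZ_p[\Gbar]v=\ZZ_p[\Gbar]g_\ns$.
So each of $s_v$ and $s_{g_\ns}$ is a multiple of the other, and their images agree.
\end{proof}

\begin{example}\label{ex}
The curves 121a1, 121b1, 121c1 and 121d1 of Cremona's tables have types $\mathrm{II}$, $\mathrm{III}$, $\mathrm{IV}$ and $\mathrm I_1^*$, and modular degrees $6$, $4$, $6$ and $24$.
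Their classes have no rational point of order $2$ or $3$.
So they are optimal for $X_\ns(11)$, with degrees $6$, $2$, $2$ and $6$, and each Manin constant is $1/11$.
The first double cover is $X_\ns(11)\to X_\ns^+(11)$.
The second gives an exceptional involution, in agreement with \cite{DFGS}.

For $N=49$ we have $\delta_0=1$ and $c_7=2$.
Theorem \ref{main}(3) forces $\#Z_\ns\neq\#Z_0$.
So the N\'eron lattices of $E_\ns$ and $E_0$ have different covolumes, and $E_\ns\not\cong E_0$.
\end{example}

\end{document}
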